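# Node Disorder Ties Collective Modes to Individual Nodes on Arbitrary Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Networks of non-identical units do not decouple into independent modes. A recent heuristic restores decoupling by assigning each Laplacian eigenvector to the node where it peaks. Here we prove a mode–node correspondence that needs no localized eigenvectors. On any weighted, directed network with independently disordered nodes, the Jacobian spectrum is matched, with an explicit error bound, by one small matrix per node. When couplings scale inversely with the mean degree $\bar k$ and the node matrices are uniformly diagonalizable, the root-mean-square error is $O(\log k_{\max}/\sqrt{\bar k})$. This rate is optimal up to the logarithm. The unstable subspace concentrates on the nodes whose own matrices are unstable. One random parameter per node suffices, and the result is false without disorder. For Erdős–Rényi and other asymptotically low-rank networks we also obtain the exact limiting onset of instability. Finally, we give networks with localized modes on which the earlier heuristic declares every transversal mode stable although a fifth of the spectrum is unstable.

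## I. Introduction

The units of a real network differ from one another, and this obstructs the standard tool of stability analysis. The master stability function reduces a network to small modal problems when the nodes are identical [1]. Its extensions require nearly identical nodes [2] or a basis that simultaneously simplifies the matrices involved [3,4]. With two or more variables per node the Jacobian is generally non-normal, and the mixing of its modes can change stability qualitatively [5].

Qian, Casiday, Hood and Asllani [6] recently proposed that localization removes this obstacle. They assign each Laplacian eigenvector of an undirected network to its host, the node carrying its largest entry, and give the mode the kinetics of that node. The reduction is supported by numerical tests but has no error bound. Its premise is also restrictive: on Erdős–Rényi graphs of large degree, the bulk Laplacian eigenvectors are delocalized [7].

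An older approximation, the degree-based mean field of Nakao and Mikhailov [8,9], keeps only a node's kinetics and its loss to its neighbors. Classical perturbation theory does not justify it for oscillatory nodes. The Hoffman–Wielandt inequality [10] needs two normal matrices, and Kahan's version [11] needs a real unperturbed spectrum. For complex spectra, Sun's bound [12,13] loses the square root of the dimension. On $N$ nodes with couplings of order $1/\bar k$, it allows an error of order $\sqrt{N/\bar k}$, which never tends to zero. Noise is known to regularize non-normal spectra when added to all matrix entries [14,15] or to randomly placed ones [16], but such noise alters the network.

Here we show that the disorder already present in the node parameters is enough. We prove a Hoffman–Wielandt inequality for non-normal Jacobians in which the dimensional factor is replaced by logarithms that do not involve $N$. It controls invariant subspaces as well as eigenvalues, and so identifies the nodes that carry an instability. To our knowledge it is the first size-independent error bound for a node-resolved reduction with general heterogeneous kinetics on arbitrary networks. All results are analytical.

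## II. Results

We consider the systems of Ref. [6], with $N$ nodes and $M$ variables per node,

$$
\dot{\mathbf x}_i=\mathbf F_i(\mathbf x_i)+\boldsymbol\sigma_i\sum_j\mathcal L_{ij}\,\mathbf G(\mathbf x_i,\mathbf x_j).
$$

The adjacency matrix $\mathcal A$ is any fixed real matrix with zero diagonal, so the network may be directed, weighted or signed. We set $k_i=\sum_j\mathcal A_{ij}$, $\mathcal L=\mathcal A-\operatorname{diag}(k_i)$ and $n=MN$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm.

### A. Node matrices and node disorder

At a common equilibrium $\mathbf x^*$, put $F_i=D\mathbf F_i(\mathbf x^*)$ and $B_i=\boldsymbol\sigma_iD_2\mathbf G(\mathbf x^*,\mathbf x^*)$. The Jacobian $J$ has the blocks

$$
J_{ii}=C_i:=F_i-k_iB_i,\qquad J_{ij}=\mathcal A_{ij}B_i\quad(i\ne j).
$$

The *node matrices* $C_i$ are those of the mean-field approximation [8]. We call $\Psi_i=\max\operatorname{Re}\operatorname{spec}C_i$ the growth rate of node $i$.

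Fix a rate $R$ such that, almost surely,

$$
\|F_i\|+2\|B_i\|\sum_j|\mathcal A_{ij}|\le R\quad\text{for all } i.
$$

All eigenvalues of $J$ and of the $C_i$ then lie in the disc $|z|\le R$. The average over this disc with respect to area is written $\langle\cdot\rangle$. Set $s=1/(2M)$.

**Condition (D).** The pairs $(F_i,B_i)$ are independent across nodes. There are a constant $K\ge1$ and measurable functions $K_i(z)$ with $\langle K_i\rangle\le K$ such that, for all $|z|\le R$ and all $Y\in\mathbb C^{M\times M}$,

$$
\mathbb E\,\bigl|\det(C_i-z-B_iY)\bigr|^{-s}\le R^{-1/2}K_i(z). \tag{1}
$$

In words, no fixed feedback $Y$ from the rest of the network can tune a node to resonance. The nodes need not share a distribution or a model, and a single random parameter is enough.

**Lemma 1.** *Let the nodes be independent. Let $\theta$, or $\theta_1,\dots,\theta_M$, be real parameters of node $i$ with densities at most $1/\Delta$, independent of each other and of its other parameters. Then (D) holds in each of the following cases.*

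*(a) Decay rate: $F_i=F_i^0-\theta I$. Here $K=1+3\sqrt{R/\Delta}$.*

*(b) Reaction time scales: $F_i=\theta F_i^0$, or $F_i=\sum_m\theta_mE_{i,m}$ with rank-one matrices $E_{i,m}$ summing to $F_i^0$, where $|\det F_i^0|\ge\mu^M>0$. Here $K=1+3\sqrt{R/(\mu\Delta)}$.*

*(c) Coupling strengths: $B_i=\theta B_i^0$ or $B_i=\operatorname{diag}(\theta_m)B_i^0$, with parameters in $[-2,2]$. Here $K=8/\sqrt\Delta$.*

The proof is in Sec. S1. Cases (b) and (c) include the two kinds of heterogeneity in the Brusselator of Ref. [6].

### B. From node disorder to node-resolved modes

At each node choose, measurably, a frame $T_i$ in which $T_i^{-1}C_iT_i$ is upper triangular. With $T=\operatorname{diag}(T_i)$, write

$$
T^{-1}JT=\widehat D+W .
$$

The diagonal matrix $\widehat D$ lists the node eigenvalues $\hat\lambda_1,\dots,\hat\lambda_n$, and $W$ has zero diagonal. Each index $a\le n$ belongs to one node.

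The eigenvectors of a non-normal matrix can be almost parallel, so we describe the modes by Schur vectors. For any ordering $\lambda_1,\dots,\lambda_n$ of the eigenvalues of $J$, there is a unitary $U$ such that $U^*(\widehat D+W)U$ is upper triangular with this diagonal. The first $m$ columns of $U$ span an invariant subspace belonging to $\lambda_1,\dots,\lambda_m$. The number $|U_{a\nu}|^2$ is the weight of mode $\nu$ on node coordinate $a$.

**Theorem 1 (mode–node correspondence).** *Assume (D), and let $0<\varepsilon\le R/2$ satisfy $\mathbb E\|W\|_F^2\le n\varepsilon^2$. There is a random variable $\mathcal E\ge0$ with*

$$
\mathbb E\,\mathcal E^2\le\rho^2:=600\,M\,\varepsilon^2\,\log\frac{R^2}{\varepsilon^2}\,\log\frac{KR^2}{\varepsilon^2} \tag{2}
$$

*such that, for every ordering and every such $U$,*

$$
\frac1n\sum_{a,\nu}|U_{a\nu}|^2\,|\lambda_\nu-\hat\lambda_a|^2\le\mathcal E^2 . \tag{3}
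$$

*Moreover, some permutation $\pi$ satisfies*

$$
\frac1n\sum_\nu|\lambda_\nu-\hat\lambda_{\pi(\nu)}|^2\le\mathcal E^2 . \tag{4}
$$

*If $\|W\|_F^2\le n\varepsilon^2$ almost surely, then $\mathbb P(\mathcal E^2>\rho^2+8R^2t/N)\le e^{-t}$ for all $t>0$.*

The proof is in Methods A–D. Equation (4) says that the node matrices reproduce the spectrum. Equation (3) says that a typical mode lives on nodes whose own eigenvalue is close to that of the mode. The network size does not appear in (2), and the strength of the disorder enters only through $\log K$.

The topology enters $\varepsilon$ through a single number. Suppose that $\|B_i\|\le b_i$, and set

$$
\varepsilon_0^2=\frac1N\sum_i b_i^2\sum_j\mathcal A_{ij}^2 .
$$

Section S2 shows that two choices of frames give $\|W\|_F^2\le n\varepsilon^2$ almost surely, with

$$
\varepsilon=\chi\,\varepsilon_0\qquad\text{or}\qquad \varepsilon=\sqrt2\,R\,(\varepsilon_0/R)^{1/M}. \tag{5}
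$$

The first applies when each $C_i$ has an eigenvector matrix of condition number at most $\chi$. The second applies to all node matrices, including defective ones, whenever $\varepsilon_0\le R$.

Reference [6] measures accuracy by the mean normalized error (MNE), the average of $|\lambda-\hat\lambda|/\max(1,|\lambda|)$ over paired eigenvalues. By (4) and the Cauchy–Schwarz inequality, the MNE is at most $\mathcal E$.

Take an unweighted network of mean degree $\bar k$, with $\|F_i\|\le c_F$ and $\|B_i\|\le c_B/\bar k$, so that reaction and diffusion compete. Then $\varepsilon_0\le c_B/\sqrt{\bar k}$, and we may take $R=c_F+2c_Bk_{\max}/\bar k$. Inserting these values in (2) gives the following.

**Corollary 1.** *For disorder as in Lemma 1, with $M,c_F,c_B,\chi,\Delta,\mu$ fixed and $\bar k\to\infty$,*

$$
\mathbb E\,\mathrm{MNE}\le(\mathbb E\,\mathcal E^2)^{1/2}=O\!\left(\frac{\log k_{\max}}{\sqrt{\bar k}}\right),
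$$

*uniformly over all directed and undirected unweighted networks.*

### C. Node-resolved instabilities

Let $\Pi$ be the orthogonal projector onto the unstable subspace of $\widehat D+W$, which belongs to the eigenvalues with $\operatorname{Re}\lambda>0$. Let $\widehat\Pi$ project onto the coordinates with $\operatorname{Re}\hat\lambda_a>0$. Denote their ranks by $n_+$ and $\hat n_+$.

**Corollary 2.** *In the setting of Theorem 1, for every $\gamma>0$,*

$$
|n_+-\hat n_+|\le\|\Pi-\widehat\Pi\|_F^2\le\#\{a:|\operatorname{Re}\hat\lambda_a|<\gamma\}+\frac{n\mathcal E^2}{\gamma^2}. \tag{6}
$$

*In the original variables, let $Z$ have orthonormal columns spanning the unstable subspace of $J$, and let $Z_i$ be its block of rows at node $i$. Then*

$$
\sum_{i:\,\Psi_i\le-\gamma}\|Z_i\|_F^2\le\|T\|^2\|T^{-1}\|^2\,\frac{n\mathcal E^2}{\gamma^2}. \tag{7}
$$

*Proof.* Order the unstable eigenvalues first, and let $U_+$ consist of the first $n_+$ columns of $U$. Then $\Pi=U_+U_+^*$, and

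$$
\|\Pi-\widehat\Pi\|_F^2=\operatorname{tr}\Pi(I-\widehat\Pi)+\operatorname{tr}\widehat\Pi(I-\Pi).
$$

Both traces are nonnegative and their difference is $n_+-\hat n_+$, which gives the first inequality in (6). Their sum is the total of $|U_{a\nu}|^2$ over the pairs in which exactly one of $\lambda_\nu,\hat\lambda_a$ has positive real part. In each such pair, either $|\operatorname{Re}\hat\lambda_a|<\gamma$ or $|\lambda_\nu-\hat\lambda_a|\ge\gamma$. Since the rows of $U$ have unit norm, (3) gives the second inequality.

For (7), let $\Pi_s$ project onto the nodes with $\Psi_i\le-\gamma$. Equation (3) gives $\|\Pi_sU_+\|_F^2\le n\mathcal E^2/\gamma^2$. Now use $Z=TU_+(U_+^*T^{-1}Z)$ and the fact that $\Pi_s$ commutes with $T$. ∎

The total weight $\sum_i\|Z_i\|_F^2$ equals $n_+$. In the setting of Corollary 1, we have $\|T\|\|T^{-1}\|\le\chi$. If a fixed fraction of the modes is unstable and $\mathcal E\to0$, the stable nodes therefore carry a vanishing share of the unstable subspace.

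### D. Onset of instability

Theorem 1 is an average over modes, so it does not see a few exceptional ones. When the network has a low-rank large-scale structure, these can be found as well.

Consider unweighted networks with $N,\bar k\to\infty$, and put $\kappa_i=k_i/\bar k$. We assume the following.

1. There are vectors $x_i,y_i\in\mathbb R^q$, with $q$ fixed, such that the matrix $E_{ij}=\mathcal A_{ij}/\bar k-x_i^\top y_j/N$ satisfies $\|E\|\to0$.
2. The empirical law of $(\kappa_i,x_i,y_i)$ converges to the law of a bounded random triple $(\kappa,x,y)$. The largest distance of these points from its support tends to zero.
3. The pairs $(F_i,\bar kB_i)$ are independent copies of a fixed bounded pair $(F,B)$ of a type listed in Lemma 1.

Take $(F,B)$ independent of $(\kappa,x,y)$, and define

$$
\Psi_{\rm node}=\operatorname{ess\,sup}\ \max\operatorname{Re}\operatorname{spec}(F-\kappa B),
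$$

$$
\mathcal D(z)=\det\Bigl(I_{qM}+\mathbb E\bigl[(yx^\top)\otimes(F-\kappa B-z)^{-1}B\bigr]\Bigr),\qquad\operatorname{Re}z>\Psi_{\rm node}.
$$

Let $\Psi_{\rm coll}$ be the supremum of the real parts of the zeros of $\mathcal D$, or $-\infty$ if there are none.

**Theorem 2 (onset).** *Under assumptions 1–3,*

$$
\max\operatorname{Re}\operatorname{spec}J\longrightarrow\max(\Psi_{\rm node},\Psi_{\rm coll})\quad\text{in probability.}
$$

The proof is in Methods E. For Erdős–Rényi graphs with $Np\gg\log N$, the degrees concentrate and $\|\mathcal A-\mathbb E\mathcal A\|=O(\sqrt{Np})$ with high probability [17]. Conditionally on the graph, the theorem applies with $q=1$ and $\kappa=x=y=1$. The onset is then decided by the node growth rates and one $M\times M$ determinant. Larger $q$ accommodates communities.

This division into node and collective branches goes back to the analysis of amplitude death in globally coupled oscillators [18]. A related mean-field analysis for networks appears in Ref. [19]. Theorem 1 supplies the step that fails for deterministic non-normal systems, namely that the coupling cannot erase the node branch.

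### E. Comparison with the host-node reduction and optimality

For a unit Laplacian eigenvector $\Phi$ with eigenvalue $\Lambda$ and host $\eta$, Ref. [6] uses the matrix $\widehat J=F_\eta+\Lambda B_\eta$. On an undirected unweighted graph, $(\Lambda+k_\eta)\Phi_\eta=\sum_j\mathcal A_{\eta j}\Phi_j$. The Cauchy–Schwarz inequality therefore gives

$$
\|\widehat J-C_\eta\|\le\|B_\eta\|\sqrt{k_\eta\,(1-\Phi_\eta^2)/\Phi_\eta^2}.
$$

For localized modes, the host-node reduction thus uses approximately the matrices $C_i$. However, it counts each node as many times as that node is a host, whereas Theorem 1 counts each node once.

*a) The host-node reduction can miss a fifth of the spectrum.* Let $H$ consist of $m\ge2$ disjoint paths on five vertices, and let the network be its complement, with $N=5m$. Then

$$
\mathcal L=L_H+\mathbf 1\mathbf 1^\top-NI,
$$

where $L_H$ is the positive semidefinite Laplacian of $H$. Each path has the simple eigenvalues $2-2\cos(\pi j/5)$, $j=0,\dots,4$, with eigenvectors $\cos(\pi j(2l-1)/10)$, $l=1,\dots,5$. Hence $4m$ of the $5m-1$ transversal modes can be chosen to live on at most five nodes each.

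For $j=2$ and $j=4$, the path eigenvector has its largest modulus only at the center. In every eigenbasis, at least $2m$ modes are therefore hosted by centers. The other $3m-1$ modes cannot cover the $4m$ non-central nodes, so at least $m+1$ nodes host no mode.

Take $M=1$ and $B_i=1/N$. Set $F_i=2$ on the nodes that host no mode, and $F_i=0$ elsewhere. Every transversal growth rate predicted by Ref. [6] is at most $-1+4/N<0$. But $J-\operatorname{diag}(F_i-1)$ is positive semidefinite, so $J$ has at least $m+1$ eigenvalues that are $1$ or larger. The MNE of the host-node reduction is at least $1/5$ for every $m$.

The matrices $C_i$ flag exactly the unstable nodes, and since $J$ is symmetric their error is at most $N^{-1/2}$ [10]. By symmetry again, the discrepancy persists under small disorder in the $F_i$.

*b) The rate is optimal up to the logarithm.* Take any undirected $k$-regular graph, with $M=1$, $B_i=1/k$ and $F_i$ uniform on $[-\tfrac12k^{-1/2},\tfrac12k^{-1/2}]$. The symmetric matrix $J+I$ satisfies $\|J+I\|_F^2\ge N/k$, while $|\hat\lambda_a+1|\le\frac12k^{-1/2}$. Every pairing therefore has root-mean-square error at least $\frac12k^{-1/2}$. Theorem 1 gives $O(k^{-1/2}\log k)$.

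*c) Disorder is necessary.* Let $\omega_1,\dots,\omega_N$ be the zeros of the monic polynomial

$$
p(w)=\frac{N!}{N^N}\sum_{j=0}^N\frac{(Nw)^j}{j!}.
$$

Its coefficients are nondecreasing, so $|\omega_i|\le1$ by the Eneström–Kakeya theorem. Also $\prod_i|\omega_i|=N!/N^N\ge e^{-N}$, so the root mean square of the $|\omega_i|$ is at least $1/e$. The matrix $\mathcal N=\operatorname{diag}(\omega_i)+\mathbf 1\mathbf 1^\top/N$ has characteristic polynomial $p-p'/N=w^N$. Thus $\mathcal N^N=0$, and $\|\mathcal N\|\le2$.

On the complete graph take $M=2$ and ordinary diffusion $B_i=I/N$. Let $F_i$ be the real matrix of multiplication by $\omega_i-\theta_i$, with $\theta_i$ independent and uniform on $[0,\Delta]$. The node matrices are normal, with eigenvalues $\omega_i-\theta_i-1+1/N$ and their conjugates. The spectrum of $J+I$ consists of the eigenvalues of $\mathcal N-\operatorname{diag}(\theta_i)$ and their conjugates. If $\Delta\le30^{-N}$, then

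$$
\|(\mathcal N-\operatorname{diag}\theta_i)^N\|\le(2+\Delta)^N-2^N\le N3^{N-1}\Delta\le8^{-N}.
$$

All eigenvalues of $J$ then lie within $1/8$ of $-1$. For $N\ge25$, every pairing has root-mean-square error at least $1/e-1/8-1/N-\Delta>1/5$, although $\varepsilon_0\le N^{-1/2}$.

In contrast, Theorem 1 makes the error vanish whenever $\Delta\le1$ and $\log(1/\Delta)=o(N/\log N)$. It therefore identifies the required amount of disorder up to a factor $\log N$ in the exponent.

## III. Conclusions

Collective modes of a heterogeneous network can be attributed to individual nodes even when no Laplacian eigenvector is localized. The attribution rests on two properties: the coupling is spread over many weak links, and the node parameters are disordered. Under these conditions the node matrices determine almost all eigenvalues, the fraction of unstable modes and the location of the unstable subspace. On asymptotically low-rank networks, one further determinant fixes the onset of instability.

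The results have limits. They concern the linearization at a common equilibrium, and do not address general oscillatory states or the nonlinear patterns simulated in Ref. [6]. Theorem 1 does not control a prescribed single mode. Its constant is large and has not been optimized, so it gives scaling laws rather than useful numbers for small networks. Whether the first logarithm in (2) can be removed remains open.

## IV. Methods

In Secs. A–D we rescale time so that $R=1$.

### A. Departure from normality as an area integral

Write $U^*(\widehat D+W)U=D+V$, where $D=\operatorname{diag}(\lambda_\nu)$ and $V$ is strictly upper triangular. The quantity $\|V\|_F$ is Henrici's departure from normality [20]. Since $W$ and $V$ have zero diagonals,

$$
\|V\|_F^2=\|W\|_F^2+\sum_a|\hat\lambda_a|^2-\sum_\nu|\lambda_\nu|^2 .
$$

The mean of $\log|z-\lambda|$ over the circle $|z|=u$ is $\log\max(u,|\lambda|)$. Integrating in $u$ gives $\langle\log|z-\lambda|\rangle=(|\lambda|^2-1)/2$ for $|\lambda|\le1$. Define

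$$
P(z)=\frac{\det(J-z)}{\prod_i\det(C_i-z)} .
$$

Then $\|V\|_F^2=\|W\|_F^2-2\langle\log|P|\rangle$.

The left side of (3) equals $\|\widehat DU-UD\|_F^2/n$, and $\widehat DU-UD=UV-WU$. Hence (3) holds for every $U$ with

$$
\mathcal E^2:=\frac{2\|W\|_F^2+2\|V\|_F^2}{n}=\frac4n\Bigl(\|W\|_F^2-\langle\log|P|\rangle\Bigr). \tag{8}
$$

The matrix $(|U_{a\nu}|^2)$ is doubly stochastic, so it is a convex combination of permutation matrices by Birkhoff's theorem. As in Ref. [10], this gives (4).

It remains to bound $\log|P|$ from below. We first show that deleting a few nodes makes the determinant large. We then show that disorder prevents it from collapsing when these nodes are restored.

### B. Deleting a few nodes

**Lemma 2.** *Let $X$ be a complex $n\times n$ matrix with zero diagonal and rows $X_a$, and put*

$$
r=\tfrac12\sum_a\log(1+\|X_a\|^2).
$$

*For a set $S$ of nodes, let $P_S$ be the principal minor of $I+X$ on the nodes outside $S$, the empty minor being $1$. Then, for $0<\delta<1$,*

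$$
\sum_S\delta^{|S|}|P_S|\ge e^{-N\delta}\,\delta^{71r}.
$$

*Proof.* Define the polynomials

$$
f(\zeta)=\det\bigl(I+\operatorname{diag}(\zeta_iI_M)X\bigr),\qquad Q(t)=\sum_St^{N-|S|}(1-t)^{|S|}P_S .
$$

Then $Q(0)=1$. Also, $P_S$ is the value of $f$ at the point with $\zeta_i=0$ on $S$ and $\zeta_i=1$ off $S$.

Fix a complex $t$ with $|t|\le3$. Let $\zeta_1,\dots,\zeta_N$ be independent points $7e^{\mathrm i\phi}$, where $\phi$ has density

$$
\frac1{2\pi}\Bigl(1+2\operatorname{Re}\Bigl[t\sum_{m\ge1}7^{-m}e^{-\mathrm im\phi}\Bigr]\Bigr).
$$

This density is nonnegative because $2|t|/6\le1$, and it gives $\mathbb E\zeta_i^m=t$ for every $m\ge1$. Thus $\mathbb Eg(\zeta_i)=(1-t)g(0)+tg(1)$ for every polynomial $g$. Applying this in each variable yields $Q(t)=\mathbb Ef(\zeta)$. Since $X$ has zero diagonal, Hadamard's determinant inequality gives

$$
|Q(t)|\le\prod_a(1+49\|X_a\|^2)^{1/2}\le e^{49r}.
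$$

Let $h(u)=\max_{|t-1|=u}\log|Q(t)|$. We have $h(2)\le49r$ and $h(1)\ge\log|Q(0)|=0$. By the three-circles theorem, $h$ is convex in $\log u$, so

$$
0\le h(1)\log(2/\delta)\le h(\delta)\log2+h(2)\log(1/\delta).
$$

As $49/\log2<71$, it follows that $h(\delta)\ge-71r\log(1/\delta)$. On the other hand, the definition of $Q$ gives

$$
e^{h(\delta)}\le(1+\delta)^N\sum_S\delta^{|S|}|P_S| .
$$

Combining the two bounds proves the lemma. ∎

We apply the lemma to $X=(\widehat D-z)^{-1}W$. For a set $I$ of nodes, let $H_I$ be the principal submatrix of $J-z$ on $I$. Its diagonal blocks remain $C_i-z$. Because $T$ is block diagonal,

$$
P_S=\frac{\det H_{S^c}}{\prod_{i\notin S}\det(C_i-z)},\qquad P_\emptyset=P(z).
$$

Define

$$
\Omega(z)=\sum_S\delta^{|S|}\,|P_S/P|\ \ge1 .
$$

For $z$ outside the finitely many eigenvalues of $J$ and of the $C_i$, Lemma 2 becomes

$$
-\log|P(z)|\le71\,r(z)\log(1/\delta)+N\delta+\log\Omega(z). \tag{9}
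$$

### C. Restoring the nodes

Here we use negative fractional moments of determinants, a device from the theory of Anderson localization [21].

**Lemma 3.** *Under (D), for almost every $z$ in the unit disc,*

$$
\mathbb E\,\Omega(z)^s\le e^{b(z)},\qquad b(z)=\sqrt2\,\delta^s\sum_iK_i(z).
$$

*Proof.* Fix $z$ with all $K_i(z)$ finite. If $i\notin I$ and $H_I$ is invertible, the Schur complement formula gives

$$
\frac{\det H_{I\cup\{i\}}}{\det H_I}=\det(C_i-z-B_iY),\qquad Y=\sum_{j,l\in I}\mathcal A_{ij}\,(H_I^{-1})_{jl}\,B_l\,\mathcal A_{li}.
$$

The matrix $Y$ depends only on the nodes in $I$. By (1) and independence, the conditional expectation of the $(-s)$-th power of the modulus of this ratio, given those nodes, is at most $K_i(z)$. In particular, induction on $|I|$ shows that every $H_I$ is almost surely invertible.

Add the nodes of $S$ to $S^c$ one at a time, and integrate over them in reverse order. This gives

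$$
\mathbb E\left|\frac{\det H_{S^c}}{\det(J-z)}\right|^s\le\prod_{i\in S}K_i(z).
$$

Since $|\det(C_i-z)|^s\le2^{Ms}=\sqrt2$, we obtain $\mathbb E|P_S/P|^s\le\prod_{i\in S}\sqrt2K_i(z)$. Finally, $u\mapsto u^s$ is subadditive, so

$$
\mathbb E\,\Omega^s\le\sum_S\prod_{i\in S}\sqrt2\,\delta^sK_i(z)=\prod_i\bigl(1+\sqrt2\,\delta^sK_i(z)\bigr)\le e^{b(z)} .\qquad∎
$$

### D. Proof of Theorem 1

Let $w_a$ be the norm of row $a$ of $W$, so that $\|X_a\|=w_a/|z-\hat\lambda_a|$. The disc average of a decreasing function of $|z-\hat\lambda_a|$ is largest when $\hat\lambda_a=0$. Therefore

$$
\langle r\rangle\le\frac12\sum_a\psi(w_a^2),\qquad\psi(v)=\int_0^1\log(1+v/u)\,du=(1+v)\log(1+v)-v\log v .
$$

The function $\psi$ is increasing and concave, and $\psi(v)\le2v\log(1/v)$ for $v\le1/4$. With $v_W=\|W\|_F^2/n$, concavity gives $\langle r\rangle\le\frac n2\psi(v_W)$.

Set $\Xi=\langle s\log\Omega-b\rangle$. Jensen's inequality, Fubini's theorem and Lemma 3 give

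$$
\mathbb E\,e^\Xi\le\bigl\langle e^{-b}\,\mathbb E\,\Omega^s\bigr\rangle\le1 .
$$

Hence $\mathbb E\,\Xi\le0$ and $\mathbb P(\Xi>t)\le e^{-t}$.

Now choose $\delta^s=\varepsilon^2/K$. Then $\log(1/\delta)=2M\log(K/\varepsilon^2)$ and

$$
N\delta+\langle b\rangle/s\le(1+2\sqrt2)\,n\varepsilon^2\le4n\varepsilon^2 .
$$

Averaging (9) over the disc and inserting the result in (8), we find

$$
\mathcal E^2\le4v_W+284\,M\,\psi(v_W)\log\frac K{\varepsilon^2}+16\varepsilon^2+\frac{8\,\Xi}N . \tag{10}
$$

We have $\mathbb Ev_W\le\varepsilon^2\le1/4$, so $\mathbb E\psi(v_W)\le2\varepsilon^2\log(1/\varepsilon^2)$. Consequently

$$
\mathbb E\,\mathcal E^2\le\varepsilon^2\Bigl(20+568\,M\log\frac1{\varepsilon^2}\log\frac K{\varepsilon^2}\Bigr).
$$

Both logarithms are at least $\log4$, so this is at most $\rho^2$. If $v_W\le\varepsilon^2$ almost surely, (10) gives $\mathcal E^2\le\rho^2+8\Xi/N$, and the tail bound follows. ∎

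### E. Proof of Theorem 2

The constants $R$ and $K$ can be chosen independently of $N$, and $\varepsilon_0=O(\bar k^{-1/2})$. The second choice in (5) and Theorem 1 give $\mathcal E\to0$ in probability. Fix $\gamma>0$.

*Node branch.* The largest real part of the eigenvalues of a matrix is continuous in its entries. By assumptions 2 and 3 and the law of large numbers, with probability tending to one a fixed positive fraction of the nodes has $\Psi_i>\Psi_{\rm node}-\gamma$. By (4), $J$ then has an eigenvalue with real part above $\Psi_{\rm node}-2\gamma$, again with probability tending to one.

*Collective branch.* Consider the half-plane $\operatorname{Re}z\ge\Psi_{\rm node}+\gamma$. By compactness and assumption 2, the resolvents $(C_i-z)^{-1}$ are bounded there, uniformly in $i$, $z$ and large $N$. With $\bar B_i=\bar kB_i$, write

$$
J-z=H(z)+\mathsf u\mathsf v,\qquad H(z)=\operatorname{diag}(C_i-z)+\operatorname{diag}(\bar B_i)(E\otimes I_M).
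$$

Here $\mathsf u$ has block rows $N^{-1/2}x_i^\top\otimes\bar B_i$, and $\mathsf v$ has block columns $N^{-1/2}y_j\otimes I_M$. Both have bounded norm.

Since $\|E\|\to0$, the matrix $H(z)$ is invertible on the half-plane for large $N$. Its inverse differs from $\operatorname{diag}(C_i-z)^{-1}$ by $o(1)$, uniformly in $z$. The eigenvalues of $J$ in the half-plane are thus the zeros of

$$
\det(I+\mathsf vH^{-1}\mathsf u)=\det\Bigl(I+\frac1N\sum_i(y_ix_i^\top)\otimes(C_i-z)^{-1}\bar B_i+o(1)\Bigr).
$$

The summands are independent, bounded and uniformly Lipschitz in $z$. By assumptions 2 and 3, this determinant converges in probability to $\mathcal D(z)$, uniformly on compact sets. The limit is analytic and tends to $1$ at infinity, so its zeros are isolated.

All eigenvalues lie in $|z|\le R$. Uniform convergence and Rouché's theorem therefore give two statements, each with probability tending to one. Every eigenvalue with real part above $\Psi_{\rm node}+2\gamma$ is within $\gamma$ of a zero of $\mathcal D$. Conversely, any given zero of $\mathcal D$ in that region is within $\gamma$ of an eigenvalue. Combining the two branches and letting $\gamma\to0$ proves the theorem. ∎

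## Supplementary Material

### S1: Sources of disorder

We prove Lemma 1. Suppose that $\theta$ has density at most $1/\Delta$. For every complex $w$, we have $|\theta-w|\ge|\theta-\operatorname{Re}w|$, and hence

$$
\mathbb E|\theta-w|^{-1/2}\le\frac1\Delta\int_{-\Delta/2}^{\Delta/2}|u|^{-1/2}du=\sqrt{8/\Delta}.
$$

For an affine function $\ell(\theta)=c_0+c_1\theta$, this gives

$$
\mathbb E|\ell|^{-1/2}\le\sqrt{8/\Delta}\,|c_1|^{-1/2},\qquad\mathbb E|\ell|^{-1/2}\le\sqrt{32/\Delta}\,|c_0|^{-1/2}. \tag{S1}
$$

The second bound assumes $|\theta|\le2$, which forces $\Delta\le4$. It follows from the first if $|c_1|\ge|c_0|/4$, and from $|\ell|\ge|c_0|/2$ otherwise.

Condition on the other parameters of node $i$, and let $p=\det(F_i-z-B_i(k_i+Y))$. With one random parameter, $p$ is a product of $M$ affine functions of $\theta$, some possibly constant. We apply Hölder's inequality and then (S1) to each factor. With $M$ random parameters, each one multiplies a matrix of rank at most one, so $p$ is affine in each. We apply (S1) to one variable at a time, and then use $\mathbb E|p|^{-s}\le(\mathbb E|p|^{-1/2})^{1/M}$.

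In both situations we obtain

$$
\mathbb E|p|^{-s}\le\sqrt{8/\Delta}\,|p_{\rm top}|^{-s},\qquad\mathbb E|p|^{-s}\le\sqrt{32/\Delta}\,|p(0)|^{-s}.
$$

Here $p_{\rm top}$ is the coefficient of $\theta^M$ or of $\theta_1\cdots\theta_M$, and the second bound is for parameters in $[-2,2]$.

In case (a), $|p_{\rm top}|=1$. In case (b), $p_{\rm top}=\det F_i^0$. Both give the stated values of $K$. In case (c), $p(0)=\det(F_i-z)$, and we take

$$
K_i(z)=\sqrt{32R/\Delta}\ \mathbb E|\det(F_i-z)|^{-s}.
$$

Since $\langle|z-w|^{-1/2}\rangle\le\frac43R^{-1/2}$ for every $w$, Hölder's inequality gives $\langle K_i\rangle\le8/\sqrt\Delta$. ∎

For the Brusselator with the paired rescaling of Ref. [6], and with $u_*=a_0/d_0$,

$$
F_i=h_{1,i}\begin{pmatrix}-d_0&0\\0&0\end{pmatrix}+h_{2,i}\begin{pmatrix}b_0&c_0u_*^2\\-b_0&-c_0u_*^2\end{pmatrix}.
$$

Both matrices have rank one, and their sum has determinant $c_0d_0u_*^2>0$. Independent rescalings with bounded densities therefore fall under case (b). Independent bounded diffusion coefficients with bounded densities fall under case (c).

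### S2: Choice of node frames

We prove (5). In the diagonalizable case, take for $T_i$ an eigenvector matrix of $C_i$ with $\|T_i\|=1$ and $\|T_i^{-1}\|\le\chi$. The diagonal blocks of $W$ vanish, and

$$
\|W\|_F^2=\sum_{i,j}\mathcal A_{ij}^2\,\|T_i^{-1}B_iT_j\|_F^2\le n\chi^2\varepsilon_0^2 .
$$

In general, let $O_i$ be a unitary matrix that brings $C_i$ to upper triangular form. For $0<\tau\le1$, take

$$
T_i=O_i\operatorname{diag}(1,\tau,\dots,\tau^{M-1}).
$$

Each entry above the diagonal is multiplied by at most $\tau$, so each diagonal block of $W$ has squared Frobenius norm at most $M\tau^2R^2$. Moreover, $\|T_i\|=1$ and $\|T_i^{-1}\|=\tau^{1-M}$. Therefore

$$
\|W\|_F^2/n\le\tau^2R^2+\tau^{2-2M}\varepsilon_0^2 .
$$

The choice $\tau=(\varepsilon_0/R)^{1/M}$ gives the second value in (5). ∎
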